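# A short solution of Kolmogorov's problem for multiply monotone functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babenko, Babenko and Kovalenko determined which positive numbers can be the uniform norms of prescribed derivatives of an $r$-monotone function on a half-line. We derive their theorem from two short lemmas. The required spline comes from minimizing one explicit convex function of finitely many variables, and the exceptional case of the theorem comes from the failure of coercivity. We also prove their companion theorems on extremal splines and generating families, with some necessary corrections.

## 1. The problem and the results

Fix $r\ge1$, and let $\|\cdot\|$ be the $L_\infty$ norm on $(-\infty,0]$. Let $X$ be the class of bounded functions $x$ on $(-\infty,0]$ such that $x^{(r-1)}$ is locally absolutely continuous, $\|x^{(r)}\|<\infty$, and $x,x',\dots,x^{(r)}\ge0$, the last almost everywhere.

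Fix $d\ge3$ and integers $0\le k_1<\dots<k_d\le r$. A function $x\in X$ *realizes* a vector $M=(M_{k_1},\dots,M_{k_d})$ of positive numbers if $\|x^{(k_i)}\|=M_{k_i}$ for all $i$. If such an $x$ exists, $M$ is *admissible*. Kolmogorov's problem is to describe the admissible vectors. We use the same terms for $M'=(M_{k_2},\dots,M_{k_d})$.

A *spline* of *height* $l>0$ with $s\ge1$ *knots* is a function
$$
\varphi(t)=\frac l{r!}\sum_{i=1}^s(-1)^{i+1}(t+a_i)_+^r,\qquad a_1>\dots>a_s>0 .
$$
It belongs to $X$, and $\|\varphi^{(r)}\|=l$. Let $\Phi_m$ be the set of splines with at most $m$ knots, which is empty for $m\le0$.

Following [1], a vector with $m$ entries is of

- *type 1* if it is realized by a spline with exactly $m-1$ knots;
- *type 2* if it is realized by a spline with fewer than $m-1$ knots;
- *type 3* if its lowest order is $0$, it is not of type 1, and it is realized by $\varphi+C$ with $\varphi\in\Phi_{m-1}$ and a constant $C>0$.

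The main result of [1] consists of the following two statements, which are Theorems 3 and 4 there. All references to [1] are to the arXiv text.

**Theorem A.** *Let $k_d=r$. If $M$ is admissible, then $M'$ is of type 1 or 2. If $M'$ is of type 1 or 2, it is realized by a unique $\psi\in\Phi_{d-2}$. Put $\mu=\|\psi^{(k_1)}\|$. Then $M$ is admissible exactly in the following cases, and has the type shown.*

| Case | Type of $M'$ | Condition | Type of $M$ |
|---|---|---|---|
| (i) | 1 | $M_{k_1}>\mu$ | 1 |
| (ii) | 1 or 2 | $M_{k_1}=\mu$ | 2 |
| (iii) | 2 | $k_1=0$ and $M_{0}>\mu$ | 3 |

**Theorem B.** *Let $k_d<r$. If $y\in X$ realizes $M'$, then for each $l\ge\|y^{(r)}\|$ exactly one $\varphi_l\in\Phi_{d-1}$ of height $l$ realizes $M'$. The function $\mu(l)=\|\varphi_l^{(k_1)}\|$ is strictly decreasing. The vector $M$ is admissible if and only if $M'$ is admissible and*
$$M_{k_1}>\lim_{l\to\infty}\mu(l).$$

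### Previous work

For $k_1=0$ and $k_d=r$, the problem was solved by Olovyanishnikov [8] for three norms, and by V. and Y. Babenko [3] for four.

The general proof in [1] uses nine lemmas and induction on $d$. It obtains inequalities by following sign changes through the successive derivatives. It obtains splines by continuing a system of knots with the implicit function theorem, and then analysing how knots can collide or escape to infinity. I know of no simpler proof in the literature.

The sequel [2] treats the smaller class in which $x^{(r)}$ is also nondecreasing. It quotes the theory of principal and canonical representations of moments from [6], and still needs both the sign counting and an analysis of escaping knots.

### What is new

The main contribution is the proof of Theorems A and B in Sections 2–4. One minimization, in Lemma 2, gives the splines needed for both necessity and sufficiency, and identifies the exceptional case. There is no induction, continuation of knots, weak compactness or separation theorem, and no result of moment theory is quoted. Beyond basic real analysis we use only Descartes' rule of signs.

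Section 5 treats the companion Theorems 1 and 2 of [1]. Parts of them are false as stated, and we give counterexamples and prove a corrected version.

The underlying ideas are classical. The sign argument in Lemma 1 is that of Chebyshev and Markov, and the duality between bounded densities and $L_1$ problems belongs to the Markov–Krein $L$-problem [6, 7]. De Boor [4] used duality to simplify Karlin's theorem on perfect splines. Our function $F$ is dual to minimizing one further moment of a bounded density, a principle used for consecutive moments by Brenier and Corrias [5].

## 2. Norms as integrals

From now on, integrals are over $(0,\infty)$, and identities between densities hold almost everywhere. For $x\in X$ and $0\le k<r$, put
$$
f_x(u)=x^{(r)}(-u),\qquad e_k(u)=\frac{u^{r-1-k}}{(r-1-k)!}.
$$
A smaller order $k$ thus corresponds to a higher degree.

For $k<r$ the function $x^{(k)}$ is nonnegative and nondecreasing. If $k\ge1$, its limit at $-\infty$ is $0$, since otherwise $x^{(k-1)}$ would take negative values. Integrating repeatedly from $-\infty$ and using Tonelli's theorem, we get
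$$
\|x^{(k)}\|=x^{(k)}(0)=\int e_kf_x+\delta_{k0}\,x(-\infty),\qquad 0\le k<r. \tag{1}
$$
The same integration shows that if $f_x=f_\varphi$ for a spline $\varphi$, then $x=\varphi+x(-\infty)$. It also shows that if $x$ is nonconstant, then $f_x\ne0$ and all the norms in (1) are positive.

For a spline of height $l$, the function $f_\varphi$ vanishes for $u>a_1$ and switches between $0$ and $l$ at each $a_i$.

*Descartes' rule* says that the number of positive zeros of a nonzero real polynomial, counted with multiplicity, is at most the number of sign changes in its sequence of nonzero coefficients. Taking the $a_i$ to be the positive points where a polynomial changes sign, we obtain:

**(D)** *Suppose that a polynomial $P$ has at most $m+1$ terms, has negative leading coefficient, and is positive somewhere on $(0,\infty)$. Then $l\mathbf 1_{\{P>0\}}=f_\varphi$ for some $\varphi\in\Phi_m$ of height $l$.*

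## 3. Two lemmas

In this section $J\subset\{0,\dots,r-1\}$ has $n\ge1$ elements. Two functions *agree on $J$* if their $j$th derivatives have equal norms for every $j\in J$.

**Lemma 1 (comparison).** *Let $\varphi\in\Phi_n$ have height $l$. Suppose that $x\in X$ agrees with $\varphi$ on $J$ and that $\|x^{(r)}\|\le l$. Then either $x=\varphi+C$ for a constant $C\ge0$, or $\varphi$ has exactly $n$ knots and*
$$
(-1)^{\#\{j\in J:\ j<k\}}\bigl(\|x^{(k)}\|-\|\varphi^{(k)}\|\bigr)>0\qquad(0\le k<r,\ k\notin J). \tag{2}
$$

*Proof.* We may assume that $f_x\ne f_\varphi$. Let $\varphi$ have $s$ knots, and take any orders $0\le j_0<\dots<j_s<r$. Some nonzero polynomial
$$P=\sum_{i=0}^s(-1)^{i+1}c_ie_{j_i}$$
satisfies the $s$ linear conditions $P(a_1)=\dots=P(a_s)=0$. By Descartes' rule these zeros are simple, there are no other positive zeros, and the coefficients alternate strictly in sign. So we may take all $c_i>0$.

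Then $f_\varphi=l\mathbf 1_{\{P>0\}}$, so $P\,(f_\varphi-f_x)\ge0$. By (1),
$$
\sum_{i=0}^s(-1)^ic_i\bigl(\|x^{(j_i)}\|-\|\varphi^{(j_i)}\|\bigr)\ \ge\ \int P\,(f_\varphi-f_x)\ >\ 0 .
$$
If $s<n$, we could take all $j_i$ in $J$, and the left side would vanish. Hence $s=n$, and the choice $\{j_0,\dots,j_s\}=J\cup\{k\}$ gives (2). ∎

**Corollary (uniqueness).** *Two splines in $\Phi_n$ of the same height that agree on $J$ are equal.*

*Proof.* Distinct splines cannot differ by a constant. If $0\notin J$, then (2) with $k=0$ would make the norm of each larger than that of the other. If $0\in J$, apply this argument, with $r+1$ in place of $r$, to their antiderivatives vanishing at $-\infty$. These are splines that agree on $J+1$. ∎

**Lemma 2 (existence).** *Let $x\in X$ be nonconstant, let $l\ge\|x^{(r)}\|$, and put $p=\min J$. Suppose that*
$$M_p\ge\|x^{(p)}\|,\qquad M_j=\|x^{(j)}\|\quad(j\in J,\ j\ne p).$$
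*Then some $\varphi\in\Phi_n$ of height $l$ satisfies $\|\varphi^{(j)}\|=M_j$ for all $j\in J$, unless the following holds:*

**(E)** *$x$ is a constant plus a spline $\psi\in\Phi_{n-2}$ of height $l$, and $M_p>\|\psi^{(p)}\|$.*

*In particular, if $0\notin J$, then some $\varphi\in\Phi_n$ of height $l$ agrees with $x$ on $J$.*

*Proof.* Let $V=\operatorname{span}\{e_j:j\in J\}$, with any norm. Define a linear functional $\Lambda$ on $V$ by $\Lambda(e_j)=M_j$. Let $\lambda(P)$ be the coefficient in $P$ of $e_p$, the basis element of highest degree. By (1), there is a constant $c\ge0$ such that
$$
\Lambda(P)=\int Pf_x+c\,\lambda(P)\qquad(P\in V). \tag{3}
$$
Consider
$$
F(P)=l\int\bigl(P(u)-u^r\bigr)_+\,du-\Lambda(P),\qquad P\in V.
$$
Since $\deg P<r$, the integrand vanishes outside a fixed bounded interval as $P$ ranges over a bounded set. Also, $P-u^r$ has finitely many zeros. By dominated convergence, $F$ is continuous and
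$$
\frac{d}{dt}F(P+te_j)\Big|_{t=0}=l\int_{\{P>u^r\}}e_j-M_j\qquad(j\in J). \tag{4}
$$
The set $K=\{F\le0\}$ is closed and contains $0$.

*Suppose that $K$ is bounded.* Then $F$ attains its minimum at some $P$, where all the derivatives (4) vanish. The polynomial $P-u^r$ has at most $n+1$ terms, and it is positive somewhere because $M_j>0$. So (D) and (1) give the required spline.

*Suppose that $K$ is unbounded.* Choose $t_m\to\infty$ and unit vectors $Q_m\to Q$ in $V$ with $F(t_mQ_m)\le0$. Dividing by $t_m$ gives $l\int(Q_m-u^r/t_m)_+\le\Lambda(Q_m)$. By Fatou's lemma and (3),
$$
l\int Q_+\le\int Qf_x+c\,\lambda(Q). \tag{5}
$$
In particular $\int Q_+<\infty$, so $Q$ has negative leading coefficient and $\lambda(Q)\le0$. Since $Qf_x\le lQ_+$ almost everywhere, (5) forces
$$
f_x=l\mathbf 1_{\{Q>0\}},\qquad c\,\lambda(Q)=0 .
$$
By (D), $x$ is a constant plus a spline $\psi\in\Phi_{n-1}$ of height $l$. If $c=0$, then $\psi$ is the required spline, by (3). If $c>0$, then $\lambda(Q)=0$, so $Q$ has at most $n-1$ terms and $\psi\in\Phi_{n-2}$. Since $M_p=\|\psi^{(p)}\|+c$, this is (E).

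For the last assertion, note that (E) is impossible when $p>0$ and $M_p=\|x^{(p)}\|$. ∎

## 4. Proof of the main theorem

**Proof of Theorem A.** Put $l=M_r$, $J=\{k_1,\dots,k_{d-1}\}$ and $J'=J\setminus\{k_1\}$. The uniqueness of $\psi$ is the Corollary on $J'$.

*Necessity.* Let $x$ realize $M$. Since $0\notin J'$, Lemma 2 gives $\psi\in\Phi_{d-2}$ realizing $M'$. Lemma 1 on $J'$ gives $M_{k_1}\ge\mu$. If $\psi$ has fewer than $d-2$ knots, it also gives $x=\psi+C$, and then $M_{k_1}>\mu$ requires $k_1=0$. So one of (i)–(iii) holds.

*Sufficiency and types.* In case (i), apply Lemma 2 on $J$ with $x=\psi$. Here $n=d-1$ and $\psi$ has $n-1$ knots, so (E) fails. Hence some $\varphi\in\Phi_{d-1}$ realizes $M$. It has exactly $d-1$ knots, since otherwise uniqueness would give $\varphi=\psi$, contrary to $M_{k_1}>\mu$.

In case (ii), $\psi$ realizes $M$.

In case (iii), $\psi+(M_0-\mu)$ realizes $M$. By Lemma 1 on $J'$ it is the only function that does. It is not a spline, so $M$ is of type 3. ∎

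**Proof of Theorem B.** Put $J=\{k_1,\dots,k_d\}$ and $J'=J\setminus\{k_1\}$. Lemma 2 and the Corollary, applied on $J'$, give the existence and uniqueness of $\varphi_l$.

Let $l>l'\ge\|y^{(r)}\|$. The splines $\varphi_{l'}$ and $\varphi_l$ have different heights, so their difference is not constant. Lemma 1 on $J'$, with $x=\varphi_{l'}$, shows that $\varphi_l$ has exactly $d-1$ knots and that $\mu(l')>\mu(l)$.

If $x$ realizes $M$, then it realizes $M'$, and for large $l$ Lemma 1 gives $M_{k_1}\ge\mu(l)>\lim\mu$.

Conversely, suppose that $y$ realizes $M'$ and $M_{k_1}>\lim\mu$. Choose $l>\|y^{(r)}\|$ with $M_{k_1}>\mu(l)$, and apply Lemma 2 on $J$ with $x=\varphi_l$. Since $\varphi_l$ has $d-1$ knots, (E) fails. So $M$ is admissible. ∎

## 5. Extremal splines and generating families

Theorem 1 of [1] asserts that the $d$ norms of any $x\in X$ are those of some $\varphi+C$ with $\varphi\in\Phi_{d-1}$ and $C\ge0$. This can fail when $k_1>0$ and $k_d<r$.

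**Example.** Take $r=4$, the orders $1,2,3$, and $x(t)=e^t$, so that $M=(1,1,1)$. Every $\varphi\in\Phi_2$ has $f_\varphi=l\mathbf 1_{(b,a)}$ with $0\le b<a$. Therefore
$$
\frac{\|\varphi'\|\,\|\varphi'''\|}{\|\varphi''\|^2}=\frac23\cdot\frac{a^2+ab+b^2}{(a+b)^2}\le\frac23 ,
$$
and no $\varphi+C$ realizes $M$.

The remedy is to add $C$ to the first norm rather than to the function. When $k_1=0$ these are the same thing.

Let $n$ be the number of orders $k_i$ below $r$. Thus $n=d-1$ if $k_d=r$, and $n=d$ otherwise. Call a pair $(\varphi,C)$ *canonical* if
$$
C=0,\ \ \varphi\in\Phi_{d-1},\qquad\text{or}\qquad C>0,\ \ \varphi\in\Phi_{n-2}.
$$
Its *vector* is $\bigl(\|\varphi^{(k_1)}\|+C,\ \|\varphi^{(k_2)}\|,\dots,\|\varphi^{(k_d)}\|\bigr)$.

**Theorem C.**

1. *Every admissible $M$ is the vector of exactly one canonical pair $(\varphi,C)$.*
2. *The vector of a canonical pair fails to be admissible exactly when $C>0$, $k_1>0$ and $k_d=r$.*
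3. *Let $x$ realize the vector of a canonical pair $(\varphi,C)$, and suppose that $x-\varphi$ is not constant. If $k_d<r$, then $\|x^{(r)}\|>\|\varphi^{(r)}\|$. If $k_d=r$, then, with $k_0=-1$,*
$$(-1)^i\|x^{(k)}\|>(-1)^i\|\varphi^{(k)}\|\qquad(k_i<k<k_{i+1},\ \ 0\le i<d).$$

*Proof.* Put $J=\{k_1,\dots,k_n\}$ and $J'=J\setminus\{k_1\}$.

*Existence.* For $k_d=r$ this is contained in Theorem A. Let $k_d<r$, let $x$ realize $M$, and define $V,\Lambda,\lambda$ on $J$ as in Lemma 2. By (3),
$$
\Lambda(Q)<0\quad\text{whenever } Q\in V\setminus\{0\}\text{ and }Q\le0\text{ on }(0,\infty). \tag{6}
$$

Minimize $\int P_+$ subject to $P\in V$ and $\Lambda(P)=1$. The infimum is finite, as one sees by normalizing $e_{k_2}-\varepsilon e_{k_1}$ for small $\varepsilon>0$. A minimizing sequence is bounded. Otherwise a normalized subsequence would converge to some $Q\ne0$ with $\Lambda(Q)=0$ and, by Fatou's lemma, $\int Q_+=0$, contrary to (6). By Fatou's lemma again, a minimizer $P$ exists.

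The minimum is positive by (6); call it $1/l$. By homogeneity,
$$G(R):=l\int R_+-\Lambda(R)\ge0\quad(R\in V),\qquad G(P)=0.$$
By (D), $l\mathbf 1_{\{P>0\}}=f_\varphi$ for some $\varphi\in\Phi_{d-1}$.

If $\lambda(R)<0$, then $P$ and $R$ are both negative for large $u$. So the sets $\{P+tR>0\}$, $t\ge0$, lie in one bounded interval. Differentiating $G(P+tR)$ at $t=0+$ gives $\Lambda(R)-\int Rf_\varphi\le0$. A linear functional that is nonpositive on the half-space $\{\lambda<0\}$ is a nonnegative multiple of $\lambda$. Hence, for some $C\ge0$,
$$
\Lambda(R)=\int Rf_\varphi+C\lambda(R)\qquad(R\in V).
$$
This says that $M$ is the vector of $(\varphi,C)$. Taking $R=P$ gives $C\lambda(P)=0$. So if $C>0$, then $P$ has at most $n-1$ terms and $\varphi\in\Phi_{n-2}$. The pair is therefore canonical.

*Uniqueness.* Suppose that canonical pairs $(\varphi,C)$ and $(\tilde\varphi,\tilde C)$ have the same vector and that $\varphi\ne\tilde\varphi$. Label them so that their heights satisfy $l\ge\tilde l$, with $C\ge\tilde C$ if $l=\tilde l$.

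Lemma 1 on $J'$ excludes $\varphi\in\Phi_{n-2}$, so $C=0$. If $l=\tilde l$, then $\tilde C=0$, which contradicts the Corollary on $J$. If $l>\tilde l$, then $k_d<r$ and $\varphi\in\Phi_{n-1}$. Lemma 1 on $J'$ now gives $\|\tilde\varphi^{(k_1)}\|>\|\varphi^{(k_1)}\|$, so $\tilde C<0$, again a contradiction.

*Part 2.* For $k_d=r$ this is contained in Theorem A. For $k_d<r$, apply Lemma 2 on $J$ with $x=\varphi$ and any $l>\|\varphi^{(r)}\|$. Since $\varphi$ does not have height $l$, (E) fails. So a spline of height $l$ in $\Phi_d$ realizes the vector.

*Part 3.* Suppose that $\|x^{(r)}\|\le\|\varphi^{(r)}\|$, which is automatic if $k_d=r$. Lemma 1 on $J'$ excludes $\varphi\in\Phi_{n-2}$, so $C=0$. Lemma 1 on $J$ then shows that $\varphi$ has exactly $n$ knots and that (2) holds. For $k_d=r$, this is the claim. For $k_d<r$, it contradicts $\varphi\in\Phi_{d-1}$. ∎

**Relation to Theorem 1 of [1].** Theorem C proves its existence assertion for every nonconstant $x$ when $k_d=r$ or $k_1=0$. In the remaining case, the assertion holds for $x$ exactly when the canonical pair has $C=0$.

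Part 3 gives its strict inequalities, with the hypothesis $x^{(k_1)}\ne\varphi^{(k_1)}$ read as $x^{(k_1)}\ne(\varphi+C)^{(k_1)}$. This reading is needed when $k_1=0$, since $x=\varphi+C$ gives equalities.

**Relation to Theorem 2 of [1].** That theorem seeks a minimal family of functions realizing all admissible vectors. Theorem C provides one. For each canonical pair with admissible vector, take $\varphi+C$ if $C=0$ or $k_1=0$. Otherwise take the unique spline in $\Phi_d$ of height $2\|\varphi^{(r)}\|$ that realizes the vector, which exists by the proof of part 2. Every admissible vector is then realized exactly once.

For $k_d=r$ this family is $\Phi_{d-1}$, together with $\{\varphi+C:\varphi\in\Phi_{d-3},\ C>0\}$ if $k_1=0$. The family given in [1] is $\Phi_{d-1}\cup\{\varphi+C:\varphi\in\Phi_{d-2},\ C>0\}$. It strictly contains ours, so it realizes all admissible vectors but is not minimal.

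For $k_d<r$, the family $\Phi_{d-1}\setminus\Phi_{d-2}$ given in [1] is too small. By the uniqueness in part 1, it misses the vector of every one-knot spline.
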